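\documentclass[twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\init}{in}
\newcommand{\ra}{\rightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\ic}{\mathfrak{c}}
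\newcommand{\il}{\mathfrak{l}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}

\newcounter{numb}
\newenvironment{fact}
{\begin{list}{}{\setlength{\labelwidth}{6ex}\setlength{\leftmargin}{7ex}\setlength{\labelsep}{1ex}\setlength{\topsep}{2ex}}
\stepcounter{numb}\item[\textbf{(0.\thenumb)}\hfill]\em}
{\end{list}}

\begin{document}

\title{Hilbert scheme strata with upper and lower bounds on cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14B15, 13P10, 14H50}
\keywords{Hilbert scheme, connectedness, cohomology table, distraction, quadric cone}

\begin{abstract}
We determine, over an arbitrary field, which kinds of bounds on the numbers $\dim H^i(\PP^n,\sI(m))$ always cut out a connected subspace of the Hilbert scheme of $\PP^n$. One may bound all these numbers below and, at the same time, bound the Hilbert function above. For $n\geq3$ no other nontrivial bound is allowed: for each $1\leq i\leq n-1$ and each $m\in\Z$, an upper bound on the single number $\dim H^i(\PP^n,\sI(m))$ can separate arbitrarily many points which have the same cohomology table. The examples are thickenings of divisors on quadrics of rank four.
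\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
Let $K$ be a field, let $p\in\Q[t]$, and write $\Hilb^p$ for the Hilbert scheme of subschemes of $\PP^n_K$ with Hilbert polynomial $p$. A point $x\in\Hilb^p$ with ideal sheaf $\sI^{(x)}$ has the \emph{cohomological Hilbert functions}
$$h^i_x:\Z\ra\N,\ m\mapsto\dim_{\kappa(x)}H^i\bigl(\PP^n_{\kappa(x)},\sI^{(x)}(m)\bigr)\qquad(0\leq i\leq n),$$
which together form its \emph{cohomology table}. Given functions $f_i:\Z\ra\N$ and $g_i:\Z\ra\N\cup\{\infty\}$, consider the subspace
$$H(f,g):=\{x\in\Hilb^p\mid f_i\leq h^i_x\leq g_i\ \ \forall\,0\leq i\leq n\}.$$
We ask when it is connected. The empty space counts as connected.

R.~Hartshorne \cite{H1966} proved that $\Hilb^p$ itself is connected. The locus $h^0_x\geq f_0$ was treated by G.~Gotzmann \cite{Go} in characteristic zero, and the locus $h^0_x=f_0$ by K.~Pardue \cite{P97} in any characteristic. D.~Mall \cite{M} treated these two loci and the locus $h^0_x\leq g_0$ in characteristic zero. S.~Fumasoli \cite{F}, \cite{Fth} brought in higher cohomology. He showed in characteristic zero that the loci $h^0_x\geq f_0$ and $h^0_x=f_0$ stay connected when the conditions $h^i_x\geq f_i$, $i\geq1$, are added. These statements are special cases of our first result (cf.\ Theorem \ref{connected}):

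\begin{fact}
If $g_i=\infty$ for all $i\geq1$, then $H(f,g)$ is connected.
\end{fact}

The function $h^n_x$ depends only on $p$, and for $n\leq2$ the whole table is determined by $p$ and $h^0_x$. So it remains to decide whether upper bounds can be put on $h^1_x,\dots,h^{n-1}_x$ for $n\geq3$, at least in some degrees. Our second result shows that this is not possible in any degree (cf.\ Theorem \ref{disconnected}):

\begin{fact}
Let $n\geq3$, $1\leq i\leq n-1$, $m\in\Z$ and $\nu\geq1$. Then there are a polynomial $p$ and points $x_0,\dots,x_\nu\in\Hilb^p$ with the same cohomology table which lie in pairwise different connected components of the open set $\{x\in\Hilb^p\mid h^i_x(m)\leq h^i_{x_0}(m)\}$.
\end{fact}

As the tables agree, no further cohomological condition satisfied by $x_0$ can restore connectedness. This applies in particular to the strata of constant cohomology studied in \cite{MDP} and \cite{CR}. To state the resulting classification, let a \emph{pattern} be a rule which assigns to each pair $(i,m)$ one of five kinds of condition on $h^i_x(m)$: none, a lower bound, an upper bound, both bounds, or an equality. A \emph{stratum} of the pattern is obtained by choosing $p$ and the numbers occurring in the conditions. Then we have (cf.\ Corollary \ref{classification}):

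\begin{fact}
All strata of a pattern are connected if and only if $n\leq2$ or the pattern imposes neither an upper bound nor an equality at any pair $(i,m)$ with $1\leq i\leq n-1$.
\end{fact}

For (0.1) we first join a point with Hilbert function $h$ to a distinguished ideal $\il^h$, keeping the Hilbert function and losing no cohomology. This step is essentially due to Pardue \cite{P96} and E.~Sbarra \cite{S}, and we include a short proof. To respect a lower and an upper bound simultaneously we need in addition (cf.\ Lemma \ref{poset} and Proposition \ref{climb}):

\begin{fact}
The Hilbert functions occurring in $\Hilb^p$ are closed under taking maxima. If $h\leq h'$ are two of them, then $\il^h$ is joined to $\il^{h'}$ by a chain of lines along which the cohomology table never decreases.
\end{fact}
\noindent
These lines are binomial deformations, like those of \cite{M} and \cite{PS}.

Most of the paper is devoted to (0.2). In $\PP^3$ the idea is as follows. Take a union of $a+b$ lines, of type $(a,b)$ on a smooth quadric, with $b\gg a\gg0$, and double $\nu$ of the lines by Ferrand's construction \cite{Fe}. After some points have been added, the cohomology table does not show how many of the doubled lines belong to each ruling. However (cf.\ Proposition \ref{rigidity}):

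\begin{fact}
Under one upper bound on cohomology, the subcurve of type $(a,b)$ persists in every deformation and every limit, its quadric stays smooth, and the class on the quadric of the cycle of the whole curve is locally constant.
\end{fact}
\noindent
The starting point is the classical fact that curves of type $(a,b)$ with $a,b\geq3$ cannot be deformed off quadrics. Playing an open description of a locus against a closed one is also the method by which Y.~Cid-Ruiz \cite{C} found disconnected Hilbert schemes of $\PP^2\times\PP^1$.

\section{Preliminaries}\label{prelim}
This section provides the deformations needed for (0.1). In sections \ref{prelim} and \ref{cones} the field $K$ is algebraically closed, of any characteristic.

\subsection{Notations and definitions}
\begin{notation}
Set $S:=K[X_0,\dots,X_n]$, $R:=K[X_1,\dots,X_n]$ and $q(t):=\binom{t+n}{n}-p(t)$. We identify a closed point $x\in\Hilb^p$ with its subscheme and with its saturated ideal $\ia\subset S$, and write $h^i_\ia:=h^i_x$. Thus $h^0_\ia$ is the Hilbert function of $\ia$, and for $i\geq1$ the function $h^i_\ia$ is the Hilbert function of $H^{i+1}_{S_+}(\ia)$. For a sheaf we write $h^i(\,\cdot\,):=\dim_KH^i(\,\cdot\,)$.

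Functions are compared pointwise, and $\Delta h(d):=h(d)-h(d-1)$. We set
$$\HH:=\{h^0_x\mid x\in\Hilb^p\}.$$

Monomials of $R$ of equal degree are ordered lexicographically, with $X_1>\dots>X_n$. A \emph{lex ideal} of $R$ is spanned in each degree by a \emph{segment}, that is, by some number of largest monomials.
\end{notation}

\begin{remark}\label{finite}
By Gotzmann's Regularity Theorem \cite[4.3.2]{BH} there is $d_0$ such that every $\ia\in\Hilb^p$ is generated in degrees $\leq d_0$ and has $h^0_\ia(d)=q(d)$ for $d\geq d_0$. Hence $\HH$ is finite, and $\Hilb^p$ contains only finitely many monomial ideals.
\end{remark}

\begin{definition}
A \emph{line} is the image of a morphism $\mathbb{A}^1\ra\Hilb^p$. Two closed points of a subspace $H\subset\Hilb^p$ are \emph{joined by lines in $H$} if they lie on a connected finite union of lines contained in $H$.
\end{definition}

\begin{remark}\label{groebner}
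Suppose that $\ia$ and its initial ideal for some term order are both saturated. Then they lie on a line on which $h^0_x=h^0_\ia$ and $h^i_x\geq h^i_\ia$ for all $i$. This follows from \cite[15.17]{E} and semicontinuity, as all fibres of the Gr\"obner deformation except the special one are projectively equivalent to $\ia$.
\end{remark}

\subsection{Distractions}
Distractions go back to \cite{H1966}. Their effect on free resolutions is described in \cite{BCR}, and their effect on local cohomology in \cite{S} and \cite[1.5]{CS}. We only need to distract one variable at a time.

\begin{definition}
Fix $j$, and let $S'\subset S$ be the polynomial ring in the variables other than $X_j$. The \emph{distraction} given by linear forms $\ell_1,\ell_2,\ldots\in X_j+S'_1$ is the $S'$-linear map $D:S\ra S$ with $D(X_j^e)=\ell_1\cdots\ell_e$ for all $e\in\N$.
\end{definition}

\begin{lemma}\label{distraction}
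Let $D$ be a distraction and $\ia\subset S$ a monomial ideal. Then $D$ is bijective and $D(\ia)$ is an ideal. The Hilbert functions of $D(\ia)$ and of its local cohomology modules equal those for $\ia$.
\end{lemma}

\begin{proof}
For each $e$ the products $\ell_{e+1}\cdots\ell_{e+k}$, $k\in\N$, are monic of degree $k$ in $X_j$, so they form an $S'$-basis of $S$. Hence $D$ is a graded bijection and $D(uS)=D(u)S$ for every monomial $u$. This proves everything except the claim on local cohomology.

Call a complex $F$ \emph{monomial} if its terms are finite direct sums of ideals $uS$, with $u$ a monomial, and its differentials are given by matrices over $K$. Applying $D$ to each summand and keeping the matrices gives a complex $D(F)$ of graded free $S$-modules. It is isomorphic to $F$ as a complex of graded vector spaces.

The minimal multigraded free resolution $F$ of $\ia$, together with its map to $S$, is monomial. So $D(F)$ resolves $D(\ia)$. Let $w$ be a monomial divisible by all $u$ occurring in $F$, and let $e$ be its degree in $X_j$. Let $D'$ be a distraction whose sequence begins with $\ell_e,\dots,\ell_1$. Then $D(w)/D(u)=D'(w/u)$. The complex $\Hom(F,wS)$ is monomial, with summands $(w/u)S$ and the transposed matrices, and
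$$\Hom(D(F),D(w)S)=D'(\Hom(F,wS)).$$
Therefore $\Ext^i(D(\ia),S)$ and $\Ext^i(\ia,S)$ have the same Hilbert function for all $i$. Local duality finishes the proof.
\end{proof}

\begin{proposition}\label{to lex}
Let $\ia\in\Hilb^p$ and $h:=h^0_\ia$. There is a lex ideal of $R$ with Hilbert function $\Delta h$. Its extension $\il^h$ to $S$ is joined to $\ia$ by lines in
$$H:=\{x\in\Hilb^p\mid h^0_x=h,\ h^i_x\geq h^i_\ia\ \forall\,i\geq1\}.$$
\end{proposition}

\begin{proof}
Choose $\ell\in R_1$ such that $X_0+\ell$ is a non-zerodivisor on $S/\ia$. Moving along the line $X_0\mapsto X_0-z\ell$, $z\in K$, we may assume $\ell=0$. The reverse lexicographic initial ideal of $\ia$, with $X_0$ as last variable, is then generated in $R$ (cf.\ \cite[15.12]{E}). Ideals generated in $R$ are saturated. So by Remark \ref{groebner} there is a monomial ideal $\ib\subset R$ such that $\ib S$ is joined to $\ia$ by lines in $H$.

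For a homogeneous ideal $\ic\subset R$ and a monomial $v$ of degree $d$, let $\rho(\ic,v)$ be the rank of the projection of $\ic_d$ to the span of the monomials $\geq v$. This number does not change when $\ic$ is replaced by its lexicographic initial ideal $\init\ic$. Set $\rho_d(\ic):=\sum_{\deg v=d}\rho(\ic,v)$. Among the finitely many ideals $\ib$ as above, choose one for which the sequence $(\rho_0(\ib),\rho_1(\ib),\dots)$ is lexicographically largest. It suffices to show that $\ib$ is a lex ideal.

If not, there are consecutive monomials $v>u$ of some degree $d$ with $u\in\ib$ and $v\notin\ib$. Write $u=u'X_j^e$ with $e\geq1$ and $u'\in K[X_1,\dots,X_{j-1}]$. Then $j\geq2$ and $v=u'X_{j-1}X_n^{e-1}$. For $z\in K$ let $D_z$ be the distraction of $X_j$ given by
$$\ell_1:=X_j+zX_{j-1},\qquad \ell_2=\ell_3=\dots:=\begin{cases}X_j+zX_n,&\text{if $j<n$;}\\ X_n,&\text{if $j=n$.}\end{cases}$$
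For $z\neq0$ the monomial $v$ occurs in $D_z(u)$.

Let $w>v$. We claim that all monomials of $D_z(w)$ are $>v$. This is clear if $X_j\nmid w$ or if $j=n$. Otherwise, let $w'$ be the part of $w$ in the variables $X_1,\dots,X_{j-1}$. Its exponent vector is lexicographically at least that of $u'X_{j-1}$. Each monomial of $D_z(w)$ is divisible by $w'X_{j-1}$ or by $w'X_j$, and $X_j\nmid v$. The claim follows.

Since $D_z$ is injective, we get $\rho(D_z(\ib),v)>\rho(\ib,v)$ for $z\neq0$. As $D_0$ is the identity, for general $z$ we also have $\rho(D_z(\ib),w)\geq\rho(\ib,w)$ for all $w$ of degree $\leq d$. By Lemma \ref{distraction} the ideals $D_z(\ib)S$ form a line in $H$. By Remark \ref{groebner} the ideal $(\init D_z(\ib))S$ is therefore joined to $\ia$ by lines in $H$. This contradicts the choice of $\ib$.
\end{proof}

\subsection{The order of Hilbert functions}
Let $\theta_d(k)$ be the size of the smallest segment of degree $d+1$ which contains all products of a variable with one of the $k$ largest monomials of $R_d$. The function $\theta_d$ is nondecreasing. Let $h$ be a function which vanishes in negative degrees and agrees with $q$ in large degrees. By Proposition \ref{to lex}, it belongs to $\HH$ if and only if
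\begin{equation}\label{growth}
0\leq\Delta h(d)\leq\dim_KR_d\quad\text{and}\quad\Delta h(d+1)\geq\theta_d(\Delta h(d))\qquad\forall\,d\in\N.
\end{equation}

\begin{lemma}\label{poset}
Let $h,h'\in\HH$.

a) The function $\max\{h,h'\}$ belongs to $\HH$.

b) If $h\leq h'$ and $h\neq h'$, there are integers $d_1<d_2$ and $h''\in\HH$ with $h''\leq h'$, such that $h''(d)=h(d)+1$ for $d_1\leq d<d_2$ and $h''(d)=h(d)$ otherwise.
\end{lemma}

\begin{proof}
a) Set $\bar h:=\max\{h,h'\}$. This function is nondecreasing. Fix $d$ and assume by symmetry that $\bar h(d)=h(d)$. Then $\Delta\bar h(d)\leq\Delta h(d)$ and $\Delta\bar h(d+1)\geq\Delta h(d+1)$. So \eqref{growth} for $h$ implies \eqref{growth} for $\bar h$.

b) Set $\delta:=\Delta h$ and $\delta':=\Delta h'$. Let $d_2$ be the least integer with $\delta(d_2)>\delta'(d_2)$; it exists because $h$ and $h'$ agree in large degrees. Let $d_1<d_2$ be the largest integer with $\delta(d_1)<\delta'(d_1)$; it exists because $h\leq h'$. Then $h(d)<h'(d)$ for $d_1\leq d<d_2$, so that $h''\leq h'$.

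The function $\delta'':=\Delta h''$ arises from $\delta$ by adding $1$ at $d_1$ and subtracting $1$ at $d_2$. Each of its values lies between those of $\delta$ and $\delta'$. For $d_1\leq d<d_2$ we have $\delta''(d)\leq\delta'(d)$ and $\delta''(d+1)\geq\delta'(d+1)$. For all other $d$ we have $\delta''(d)\leq\delta(d)$ and $\delta''(d+1)\geq\delta(d+1)$. In both cases \eqref{growth} follows.
\end{proof}

\begin{proposition}\label{climb}
Let $h\leq h'$ in $\HH$. Then $\il^h$ and $\il^{h'}$ are joined by lines in
$$\{x\in\Hilb^p\mid h\leq h^0_x\leq h',\ h^i_x\geq h^i_{\il^h}\ \forall\,i\geq1\}.$$
\end{proposition}

\begin{proof}
By induction we may assume that $h'$ is the function $h''$ of Lemma \ref{poset}~b). Set $\ib:=\il^h\cap\il^{h'}$. There are monomials $u,v\in R$, of degrees $d_2$ and $d_1$, with $\il^h=\ib\oplus K[X_0]u$ and $\il^{h'}=\ib\oplus K[X_0]v$. The variables $X_1,\dots,X_n$ multiply $u$ and $v$ into $\ib$. Hence the ideals
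$$\ic_z:=\ib+(z_0u+z_1X_0^{d_2-d_1}v),\qquad z=(z_0:z_1)\in\PP^1,$$
all have Hilbert function $h$ and define a morphism $\PP^1\ra\Hilb^p$.

If $z_0\neq0$, then $S/\ic_z$ is an extension of $S/(\il^h+\il^{h'})$ by $K[X_0]v$. So $X_0$ is a non-zerodivisor on it, and $\ic_z$ is saturated. We have $\ic_{(1:0)}=\il^h$, and the saturation of $\ic_{(0:1)}$ is $\il^{h'}$. Thus $h^0_x$ takes only the values $h$ and $h'$ on this curve. The sheaf of $\ic_z/\ib$ has length one, so $h^i_x$ is constant on the curve for $i\geq2$. As the Euler characteristic is constant, so is $h^1_x-h^0_x$.
\end{proof}

\section{Segre cones}\label{cones}
Throughout this section we fix integers $1\leq r\leq n-2$, $s\geq0$ and $\nu\geq1$, and we set $m:=-s-r-1$. For a closed subscheme $W\subset\PP^n$ of dimension $\leq r$ define
$$\sigma(W):=h^r(\sO_W(m))=h^{r+1}(\sI_W(m)).$$
We shall disconnect a Hilbert scheme by bounding $\sigma$ above. Section \ref{divisors} computes $\sigma$ for divisors on quadrics. Section \ref{narrow} gives an open condition which forces most of a subscheme onto a scheme of degree at most two. The examples are constructed in section \ref{thick} and separated in section \ref{separate}.

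\begin{notation}
For a nonempty subscheme $W\subset\PP^n$, let $W^\circ$ be the union of its primary components of top dimension, and let $[W]$ be the cycle of $W^\circ$. We call $W$ \emph{pure} if $W=W^\circ$.

If $\dim W=r$, a \emph{curve section} of $W$ is a scheme $W\cap\Lambda$, where $\Lambda$ is defined by an $\sO_W$-regular sequence of $r-1$ linear forms. Its Hilbert polynomial is determined by that of $W$. General hyperplane sections of pure schemes are pure \cite[1.1.13, 1.1.14]{HL}, so $(W\cap\Lambda)^\circ=W^\circ\cap\Lambda$ for general $\Lambda$.
\end{notation}

\subsection{Divisors on quadrics}\label{divisors}
\begin{lemma}\label{monotone}
Let $Y\subset W$ be subschemes of dimension $r$. Then $\sigma(Y)\leq\sigma(W)$. If equality holds, every $r$-dimensional irreducible component of $W$ lies in the support of $Y$.
\end{lemma}

\begin{proof}
The inequality holds because $H^r$ is right exact on sheaves of dimension $\leq r$. Let $Z$ be an $r$-dimensional component of $W$, with its reduced structure, which does not lie in $Y$. The cokernel of $\sO_W\ra\sO_Y\oplus\sO_Z$ has dimension $<r$, so $\sigma(W)\geq\sigma(Y)+\sigma(Z)$. A general linear projection $\phi:Z\ra\PP^r$ is finite and separable. Its trace $\phi_*\sO_Z\ra\sO_{\PP^r}$ is nonzero and hence has a cokernel of dimension $<r$. Therefore $\sigma(Z)\geq h^r(\sO_{\PP^r}(m))>0$.
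\end{proof}

\begin{definition}
A \emph{quadric} is a hypersurface of degree two in a linear subspace $\PP^{r+2}\subset\PP^n$. It is a \emph{Segre cone} if its equation is $X_0X_3-X_1X_2$ in suitable coordinates. For $r=1$ this is a smooth quadric surface.

The divisor class group of a Segre cone $B$ is $\Z^2$, generated by the cones over lines of the two rulings. Since $B$ is normal, its pure $r$-dimensional subschemes are its nonzero effective Weil divisors. Such a divisor has a \emph{type} $(a,b)\in\N^2$ and degree $a+b$. We order the rulings so that $a\leq b$. A general curve section of the divisor is a curve $C$ of the same type on a smooth quadric surface, and $\chi(\sO_C)=1-(a-1)(b-1)$.
\end{definition}

\begin{notation}
Let $\pi_l$ be the number of monomials of degree $l$ in $r-1$ variables. Let $\gamma:=h^0(\sO_B(s))$, where $B$ is any quadric. For $0\leq a\leq b$ set
$$\sigma(a,b):=\sum_{l=0}^{a+s}\pi_l\,(a+s-l+1)(b+s-l+1)-\gamma.$$
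This number increases strictly with $a$ and with $b$, and it is at least $ab-\gamma$. For fixed $a$ it is a linear function of $b$, whose slope $\binom{a+s+r}{r}$ increases strictly with $a$.
\end{notation}

\begin{lemma}\label{sigma}
Let $B\subset\PP^n$ be pure of dimension $r+1$ and degree $\leq2$, and let $Y\subset B$ be pure of dimension $r$ and degree $e$.

a) If $B$ is a Segre cone and $Y$ has type $(a,b)$, then $\sigma(Y)=\sigma(a,b)$.

b) If $B$ is not a Segre cone, then $\sigma(Y)\geq\binom{\lfloor e/2\rfloor}{r+1}-\gamma$.
\end{lemma}

\begin{proof}
Suppose first that $B$ is integral of degree two. Then $B$ is a normal quadric, $H^r(\sO_B(m))=0$ and $\omega_B=\sO_B(-r-1)$. The sequence $0\ra\sO_B(-Y)\ra\sO_B\ra\sO_Y\ra0$ and Serre duality give
$$\sigma(Y)=h^0(\sO_B(Y)(s))-\gamma.$$
In case a), the module $\bigoplus_dH^0(\sO_B(Y)(d))$ arises from $\bigoplus_dH^0(\sO_{\PP^1\times\PP^1}(a+d,b+d))$ by adjoining $r-1$ variables. This gives the formula.

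If $B$ is not a Segre cone, it is a cone, possibly with empty vertex, over a smooth conic or over a smooth quadric of dimension $\geq3$. Its class group is then generated by an $r$-plane or by a hyperplane section, respectively. So $\sO_B(Y)$ contains $\sO_B(\lfloor e/2\rfloor)$, and b) follows.

In the remaining cases there is an exact sequence $0\ra\sN\ra\sO_B\ra\sO_P\ra0$, where $P$ is an $(r+1)$-plane and $\sN$ is zero or torsion-free of rank one on an $(r+1)$-plane $P'$. At the generic points of $Y$ the sheaf $\sN$ is cyclic. Hence the $r$-dimensional parts of $Y\cap P$ and $Y\cap P'$ have total degree $\geq e$. So $Y$ contains a hypersurface $Y'$ of degree $e'\geq e/2$ in an $(r+1)$-plane, and
$$\sigma(Y)\geq\sigma(Y')=\binom{e'+s+r}{r+1}-\binom{s+r}{r+1}.$$
This implies b).
\end{proof}

\subsection{Narrow subschemes}\label{narrow}
We first bound the part of a curve which does not lie on a given quadric surface.

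\begin{lemma}\label{residual}
Let $W\subset\PP^n$ have dimension one, and let $Q$ be a smooth quadric surface with $\dim W\cap Q=1$. Set $C:=(W\cap Q)^\circ$, $\sM:=\sI_C/\sI_W$ and $\mu:=\deg W-\deg C$. Then
$$\chi(\sM)\geq-\mu^2\quad\text{and}\quad h^0(\sM(d))\leq\mu d+\mu^2+\chi(\sM)\quad\forall\,d\geq0.$$
\end{lemma}

\begin{proof}
If $Z$ has dimension one and degree $\leq\mu$, then $H^1(\sO_Z(d))=0$ for $d\geq\mu-2$. Indeed, a general hyperplane section of $Z$ imposes independent conditions in all degrees $\geq\mu-1$, so $H^2(\sI_Z(d))$ injects into $H^2(\sI_Z(d+1))$ for $d\geq\mu-2$.

The image of $\sI_Q$ in $\sM$ has finite colength. As $\sI_Q(2)$ is globally generated, this image has a filtration with quotients $\sO_Z(-2)$, where each $Z$ is finite or as above. Hence $H^1(\sM(d))=0$ and $h^0(\sM(d))=\mu d+\chi(\sM)$ for $d\geq\mu$. Both claims follow, since $h^0(\sM(d))$ is nonnegative and nondecreasing in $d$.
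\end{proof}

\begin{definition}
Let $\lambda,k\in\N$. An $r$-dimensional subscheme $W\subset\PP^n$ is \emph{$(\lambda,k)$-narrow} if it has a curve section with
\begin{equation}\label{narrow ineq}
h^0(\sO_{W\cap\Lambda}(d))\leq(d+1)^2+\nu d+\lambda\qquad\forall\,0\leq d\leq k.
\end{equation}
\end{definition}

\begin{remark}\label{open}
Let $\deg p=r$. The pairs consisting of a subscheme and a regular sequence on it form an open subset of $\Hilb^p\times S_1^{r-1}$, over which the curve sections form a flat family. By semicontinuity, narrowness is an open condition on $\Hilb^p$, and a narrow subscheme satisfies \eqref{narrow ineq} for general $\Lambda$.
\end{remark}

The point of the next statement is that its constants do not depend on the degree of $W$.

\begin{proposition}\label{find quadric}
For each $\lambda\in\N$ there are $k,\kappa\in\N$, depending only on $n,r,\nu,\lambda$, with the following property. If $W$ is $(\lambda,k)$-narrow and $\deg W>\kappa$, then there is a pure subscheme $B\subset\PP^n$ of dimension $r+1$ and degree $\leq2$ such that $W\cap B$ has dimension $r$ and degree $\geq\deg W-\kappa$.
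\end{proposition}

\begin{proof}
Set $\eta(d):=(d+1)^2+\nu d+\lambda$ for $d\geq0$, and $\eta(d):=\max\{0,\lambda+1+d\}$ for $d<0$. Then $\sum_{l\geq0}\pi_l\,\eta(k-l)=2k^{r+1}/(r+1)!+O(k^r)$. So we can fix $k\geq3$ with
\begin{equation}\label{choice of k}
\sum_{l\geq0}\pi_l\,\eta(k-l)<\binom{k+r+1}{k}+\binom{k+r}{k-1}+\binom{k+r-1}{k-2}.
\end{equation}

Let $W$ be $(\lambda,k)$-narrow, let $\Lambda$ be general, and set $C:=W^\circ\cap\Lambda$. The kernel of $\sO_{W\cap\Lambda}\ra\sO_C$ has finite length, so $h^0(\sO_C(d))\leq\eta(d)$ for $0\leq d\leq k$. This also holds for $d<0$, because $h^0(\sO_C(d))<h^0(\sO_C(d+1))$ whenever the left side is nonzero. Indeed, in case of equality a general linear form would map the first space onto the second. The module generated by $H^0(\sO_C(d))$ would then have bounded Hilbert function, contrary to the purity of $C$.

If $Z$ is pure of positive dimension and $P$ is a general hyperplane, then $H^0(\sO_Z(d))=0$ for $d\ll0$, and therefore $h^0(\sO_Z(d))\leq\sum_{l\geq0}h^0(\sO_{Z\cap P}(d-l))$. Applying this $r-1$ times gives
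$$h^0(\sO_{W^\circ}(k))\leq\sum_{l\geq0}\pi_l\,\eta(k-l).$$

Let $\ib\subset S$ be generated by the forms of degree $k$ which vanish on $W^\circ$, and let $B'$ be its scheme. Write the Macaulay representation
$$\dim_K(S/\ib)_k=\sum_{l=0}^{l_0}\binom{k-l+c_l}{k-l},\qquad c_0\geq\dots\geq c_{l_0}\geq0,\quad l_0<k.$$
By \eqref{choice of k} all $c_l$ are $\leq r+1$, with equality at most twice. Macaulay's Theorem \cite[4.2.10]{BH} gives $\dim_K(S/\ib)_d\leq\sum_l\binom{d-l+c_l}{c_l}$ for $d\geq k$. Hence either $\dim B'=r$, or $\dim B'=r+1$ and $\deg B'\leq2$.

By generic flatness, the ideals generated in degree $k$ have only finitely many Hilbert polynomials. In the first case, $\deg W\leq\deg B'$ is therefore bounded in terms of $n$ and $k$. In the second case set $B:=(B')^\circ$. By its Gotzmann representation \cite[4.3.2]{BH}, the Hilbert polynomial of $B$ is eventually at least that of a hypersurface of the same degree in $\PP^{r+2}$. So the sheaf $\sI_B/\sI_{B'}$, which has dimension $\leq r$, has $r$-dimensional multiplicity bounded in terms of $n$ and $k$. The kernel of $\sO_{W^\circ}\ra\sO_{W^\circ\cap B}$ is a quotient of this sheaf. It remains to take $\kappa$ larger than both bounds.
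\end{proof}

\subsection{Thickened divisors}\label{thick}
We now double lines as in \cite{Fe}. The cohomology is computed from the residual sequence of the quadric, as is done for planes in \cite{HS}.

\begin{proposition}\label{examples}
There is $\lambda_0\in\N$, depending only on $s$ and $\nu$, with the following property. For all $a\geq\nu+2$ and $b\geq a+\nu$ there are a divisor $Y$ of type $(a,b)$ on a Segre cone $B$ and $r$-dimensional subschemes $W_0,\dots,W_\nu\subset\PP^n$ containing $Y$ such that

a) $[W_j]$ is a divisor of type $(a+j,b+\nu-j)$ on $B$,

b) all $W_j$ have the same cohomology table, and $\sigma(W_j)=\sigma(a,b)$,

c) the curve sections satisfy $\chi(\sO_{W_j\cap\Lambda})\leq1-(a-1)(b-1)+\lambda_0$.
\end{proposition}

\begin{proof}
We start in $\PP^3$. Let $Q$ be a smooth quadric with equation $G$, and let $C$ be a union of $a$ lines of the first ruling and $b$ lines of the second. Mark $\nu$ lines of $C$ in each ruling. For a marked line $L$ there is an exact sequence
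$$0\ra\sO_L(-2)\xrightarrow{\ G\ }\sI_C\otimes\sO_L\ra\sO_L(-C\cdot L)\ra0.$$
So the maps $\sI_C\ra\sO_L(s+1)$ are the sections of a globally generated bundle of rank two on $L$. Choose general such maps $\psi_L$. Then each $\psi_L$ is surjective and $\psi_L(G)\neq0$. At a point where two marked lines meet, the two maps are independent on the two-dimensional fibre of $\sI_C$.

For $0\leq j\leq\nu$ let $E_j$ be a union of $j$ marked lines of the first ruling and $\nu-j$ of the second. The map
$$(\psi_L):\sI_C\ra\sN_j:=\bigoplus_{L\subset E_j}\sO_L(s+1)$$
is surjective. Its kernel defines a curve $C'_j\supset C$ with cycle $[C]+[E_j]$. The connecting map $H^0(\sO_C(d))\ra H^1(\sN_j(d))$ vanishes, since its source is zero for $d<0$ and its target is zero for $d\geq0$. Hence
\begin{equation}\label{speciality}
h^1(\sO_{C'_j}(d))=h^1(\sO_C(d))+\nu\,h^1(\sO_{\PP^1}(d+s+1))\qquad\forall\,d\in\Z.
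\end{equation}

Next we add points to make the Hilbert functions agree. We have $\sI_{C'_j}\cap\sI_Q=G\,\sI_{E_j}$. The image of $\sI_{C'_j}$ in $\sI_C/\sI_Q=\sO_Q(-C)$ has cokernel $\sN_j/\sO_{E_j}(-2)$. So this image is $\sI_{Z_j,Q}(-C)$ for a finite scheme $Z_j\subset Q$ whose length depends only on $s,\nu,j$. Let $Z$ be the scheme-theoretic union of $Z_0,\dots,Z_\nu$.

Since $\sI_{E_j}/\sI_Q=\sO_Q(-j,j-\nu)$, the sheaf $\sI_{E_j}(d)$ has no higher cohomology for $d\geq\nu-1$. Let $\Gamma_j\subset\PP^3\setminus Q$ be a set of $h^0(\sI_{E_j}(\nu))$ general points. Then $\sI_{E_j\cup\Gamma_j}(d)$ has no sections for $d\leq\nu$ and no higher cohomology for $d\geq\nu$. Its Euler characteristic is $\binom{d+3}{3}-\binom{\nu+3}{3}-\nu(d-\nu)$. So its Hilbert function does not depend on $j$.

Let $\sI_{C_j}$ consist of the local sections of $\sI_{C'_j}$ which vanish on $\Gamma_j$ and map into $\sI_{Z,Q}(-C)$. Then $\sI_{C'_j}/\sI_{C_j}$ has finite length, and the sequence
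$$0\ra\sI_{E_j\cup\Gamma_j}(-2)\ra\sI_{C_j}\ra\sI_{Z,Q}(-C)\ra0$$
is exact. It stays exact on global sections after any twist $d$: the right term has no sections for $d<b$, and the left term has no $H^1$ for $d\geq\nu+2$. Hence $h^0(\sI_{C_j}(d))$ and $\chi(\sI_{C_j}(d))$ do not depend on $j$. The same holds for $h^2(\sI_{C_j}(d))=h^1(\sO_{C'_j}(d))$ by \eqref{speciality}, and for $h^3(\sI_{C_j}(d))=h^3(\sO_{\PP^3}(d))$. So all $C_j$ have the same cohomology table. Moreover,
$$\chi(\sO_{C_j})-\chi(\sO_C)=\chi(\sO_{E_j\cup\Gamma_j}(-2))+\operatorname{length}Z$$
is bounded above by a number $\lambda_0\in\N$ depending only on $s$ and $\nu$.

Finally, let $B$, $Y$, $W_j\subset\PP^{r+2}\subset\PP^n$ be the cones over $Q$, $C$, $C_j$, obtained by adjoining $r-1$ variables to the homogeneous coordinate rings. Then a) is clear, and c) holds because $C_j$ is a curve section of $W_j$. Adjoining a variable $X$ raises the index of each local cohomology module by one and tensors it with $X^{-1}K[X^{-1}]$. So the $W_j$ have the same cohomology table, and
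$$\sigma(W_j)=\sum_{l\geq0}\pi_l\,h^1(\sO_{C_j}(l-s-2)).$$
The same formula computes $\sigma(Y)$ from $C$. The last term of \eqref{speciality} vanishes for $d\geq-s-2$. Hence $\sigma(W_j)=\sigma(Y)=\sigma(a,b)$.
\end{proof}

\subsection{The class of the cycle}\label{separate}
\begin{notation}\label{constants}
Take $\lambda_0$ from Proposition \ref{examples} and set $\lambda:=\nu^2+\lambda_0$. Take $k$ and $\kappa$ from Proposition \ref{find quadric}. Then fix
$$a>\max\{k,\ \nu+2,\ \kappa^2+\lambda_0+1\}.$$
For $b\geq a+\nu$ let $p$ be the Hilbert polynomial of the schemes $W_j$ of Proposition \ref{examples}, which have degree $a+b+\nu$. Define the open set
$$U:=\{x\in\Hilb^p\mid h^{r+1}_x(m)\leq\sigma(a,b)\}.$$
\end{notation}

\begin{lemma}\label{type}
The following holds for $b\gg0$. Let $B$ be pure of dimension $r+1$ and degree $\leq2$. Let $Y\subset B$ be pure of dimension $r$ with $\sigma(Y)\leq\sigma(a,b)$ and $|\deg Y-a-b|\leq\kappa+\nu$. Then $B$ is a Segre cone. If moreover the type $(a',b')$ of $Y$ satisfies
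\begin{equation}\label{genus}
(a-1)(b-1)-(a'-1)(b'-1)<a-1,
\end{equation}
then $(a',b')=(a,b)$.
\end{lemma}

\begin{proof}
The number $\sigma(a,b)$ grows linearly with $b$, whereas the bound of Lemma \ref{sigma}~b) grows like $b^{r+1}$. So $B$ is a Segre cone. From $a'b'-\gamma\leq\sigma(a,b)$ and $b'\geq\frac12\deg Y$ we see that $a'$ is bounded independently of $b$. Hence so is $|b'-b|$. Comparing slopes in $\sigma(a',b')\leq\sigma(a,b)$ now gives $a'\leq a$ for large $b$.

If $a'<a$, the left side of \eqref{genus} is at least $b$ minus a constant, which is impossible for large $b$. So $a'=a$. Then \eqref{genus} gives $b'\geq b$, and $\sigma(a,b')\leq\sigma(a,b)$ gives $b'\leq b$.
\end{proof}

\begin{proposition}\label{rigidity}
For $0\leq j\leq\nu$ let $V_j$ be the set of closed points $W\in U$ with the following property: there is a Segre cone $B$ such that $W$ contains a divisor of type $(a,b)$ on $B$, and $[W]$ is a divisor of type $(a+j,b+\nu-j)$ on $B$.

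If $b\gg0$, the sets $V_0,\dots,V_\nu$ are the sets of closed points of pairwise disjoint subsets of $U$ which are both open and closed. Moreover $W_j\in V_j$.
\end{proposition}

\begin{proof}
We work with closed points throughout. The last claim is part of Proposition \ref{examples}.

Let $V$ be the set of all $W\in U$ which contain a divisor $Y$ of type $(a,b)$ on some Segre cone $B$. For such $W$ we have $\sigma(W)=\sigma(Y)$. By Lemma \ref{monotone} the cycle $[W]-[Y]$ is an effective divisor of degree $\nu$ on $B$. Hence $V=V_0\cup\dots\cup V_\nu$. As $\sigma(\cdot,\cdot)$ is strictly increasing, we also get $Y=(W\cap B)^\circ$.

If $(B_1,Y_1)$ is a second such pair for $W$, then comparing lengths at the generic points of $W$ shows that $Y\cap Y_1$ has dimension $r$ and degree $\geq a+b-\nu>4$. Two different Segre cones cannot have such a subscheme in common. So $B$ is determined by $W$, and the sets $V_j$ are disjoint. It now suffices to prove two claims.

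\medskip
\emph{Claim 1: $V$ is open in $U$.}

By Remark \ref{open} it is enough to show that $V$ is the set of $(\lambda,k)$-narrow points of $U$.

Let $W\in V$, let $\Lambda$ be general and set $C:=Y\cap\Lambda$. Since $C$ has type $(a,b)$, we have $h^0(\sO_C(d))=(d+1)^2$ for $0\leq d<a$. Apply Lemma \ref{residual} to $W\cap\Lambda$ and $B\cap\Lambda$. Here $\mu=\nu$, and $\chi(\sM)\leq\lambda_0$ by Proposition \ref{examples}~c). As $k<a$, we obtain \eqref{narrow ineq}.

Conversely, let $W\in U$ be narrow. Take $B$ from Proposition \ref{find quadric} and set $Y:=(W\cap B)^\circ$. By Lemmas \ref{monotone} and \ref{type}, $B$ is a Segre cone. Let $(a',b')$ be the type of $Y$. Lemma \ref{residual} applies to a general curve section with $\mu\leq\kappa$, and gives
$$1-(a'-1)(b'-1)-\kappa^2\leq\chi(\sO_{W\cap\Lambda})\leq1-(a-1)(b-1)+\lambda_0.$$
Since $\kappa^2+\lambda_0<a-1$, inequality \eqref{genus} holds. So $Y$ has type $(a,b)$, and $W\in V$.

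\medskip
\emph{Claim 2: Each $V_j$ is closed in $U$.}

All divisors of type $(a,b)$ on Segre cones have the same Hilbert polynomial $p_0$. Let $T$ be the space of triples $(B,Y,W)$, where $B$ is any quadric, $Y\in\Hilb^{p_0}$, $W\in U$ and $Y\subset B\cap W$. The quadrics form a projective bundle over a Grassmannian, so $T\ra U$ is proper. Its image contains $V$.

Let $(B,Y,W)\in T$. By Lemma \ref{type}, applied to $Y^\circ$, the quadric $B$ is a Segre cone. For general $\Lambda$ we have
$$\chi(\sO_{Y^\circ\cap\Lambda})\leq\chi(\sO_{Y\cap\Lambda})=1-(a-1)(b-1).$$
So \eqref{genus} holds for $Y^\circ$, and $Y^\circ$ has type $(a,b)$. Thus $W\in V$, and $[W]$ is a divisor on $B$.

The type of this divisor is locally constant on $T$. It suffices to check this for a family $(B_z,Y_z,W_z)$ over a smooth curve, near a given point $z_0$. Choose $\Lambda$ general for $z_0$. Near $z_0$ the surfaces $B_z\cap\Lambda$ form a smooth family, and the curve sections $W_z\cap\Lambda$ form a flat family. The cycle of the latter family is a divisor on the smooth total space of the former. It is therefore a relative Cartier divisor, with fibres $[W_z\cap\Lambda]$ (cf.\ \cite[10.1]{Fu}). The degree and the self-intersection number of these fibres are constant, and they determine the type of $[W_z]$.

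Hence $V_j$ is the image of a closed subset of $T$, and so it is closed in $U$.
\end{proof}

\section{Application to cohomological strata}
From now on $K$ is an arbitrary field, with algebraic closure $\bar K$. The projection $\Hilb^p_{\bar K}\ra\Hilb^p$ is surjective, open and closed. It preserves cohomology tables, and its fibres are the orbits of $\Aut(\bar K/K)$. In particular the set $\HH$ is the same over $K$ and over $\bar K$.

\begin{notation}
A subset $\FF\subset\HH$ is \emph{convex} if $h\leq h''\leq h'$ with $h,h'\in\FF$ and $h''\in\HH$ implies $h''\in\FF$. Given functions $f_1,\dots,f_n:\Z\ra\N$, set
$$H^\FF:=\{x\in\Hilb^p\mid h^0_x\in\FF,\ h^i_x\geq f_i\ \forall\,i\geq1\}.$$
On the set $\FF':=\{h^0_x\mid x\in H^\FF\}$ let $\sim$ be the equivalence relation generated by $\leq$.
\end{notation}

\begin{theorem}\label{connected}
a) Let $\FF\subset\HH$ be convex. Two points $x,y\in H^\FF$ lie in the same connected component if and only if $h^0_x\sim h^0_y$. If $K=\bar K$, any two closed points of a component are joined by lines in $H^\FF$.

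b) If $g_i=\infty$ for all $i\geq1$, then $H(f,g)$ is connected.
\end{theorem}

\begin{proof}
a) Let $\mathbb{E}$ be one of the finitely many classes of $\FF'$. The set of $x\in H^\FF$ with $h^0_x\in\mathbb{E}$ equals $\bigcup_{h\in\mathbb{E}}\{x\in H^\FF\mid h^0_x\geq h\}$, so it is closed in $H^\FF$. We must show that it is connected, and for this we may assume $K=\bar K$.

By Remark \ref{finite} and semicontinuity, every point of $H^\FF$ specializes to a closed point of $H^\FF$ with the same Hilbert function $h$. By Proposition \ref{to lex} this closed point is joined to $\il^h$ by lines in $H^\FF$. If $h\in\FF'$, $h'\in\FF$ and $h\leq h'$, then by Proposition \ref{climb} and convexity $\il^h$ is joined to $\il^{h'}$ by lines in $H^\FF$. This proves a), and it also shows that $h'\in\FF'$.

b) We have $H(f,g)=H^\FF$ for the convex set $\FF:=\{h\in\HH\mid f_0\leq h\leq g_0\}$. Let $h,h'\in\FF'$. By Lemma \ref{poset}~a) the function $\max\{h,h'\}$ lies in $\FF$, and hence in $\FF'$. So $h\sim h'$.
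\end{proof}

Convexity cannot be omitted in a), even for finite subschemes of $\PP^3$:

\begin{example}
Let $K=\bar K$, $n=3$, $p=21$ and $f_i=0$. Take the lex ideals of $R$ whose quotients have Hilbert functions $(1,3,4,5,4,4,0,\dots)$ and $(1,2,3,4,5,6,0,\dots)$. They give $h\leq h'$ in $\HH$, with values $(0,2,7,18,35)$ and $(1,4,10,20,35)$ in degrees $1,\dots,5$. We claim that $H^{\{h,h'\}}$ is not connected.

Let $h^0_\ia=h$. Two coprime quadratic forms generate eight independent cubics, so $\ia_2$ is spanned by $\ell\ell_1$ and $\ell\ell_2$ for some linear forms $\ell,\ell_1,\ell_2$. The saturated ideal $(\ia:\ell)$ has dimension $\leq7$ in degree two. So it has codimension $\geq3$ in degree two, and hence also in degree three. Thus $\dim_K(\ia:\ell)_3\leq17$, and $\ia$ contains a quartic $G\notin(\ell)$. Therefore $\ia\supset(\ell,G)(\ell_1,\ell_2)$.

Containing the product of the ideals of a plane quartic and of a line is a closed condition, since these curves have projective parameter spaces. An ideal with Hilbert function $h'$ does not satisfy it, because up to degree five it is generated by one linear form. So both Hilbert function strata are closed in their union.
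\end{example}

\begin{theorem}\label{disconnected}
Let $n\geq3$, $1\leq i\leq n-1$, $m\in\Z$ and $\nu\geq1$. Then there are $p\in\Q[t]$ and points $x_0,\dots,x_\nu\in\Hilb^p$ with the same cohomology table which lie in pairwise different connected components of
$$\{x\in\Hilb^p\mid h^i_x(m)\leq h^i_{x_0}(m)\}.$$
\end{theorem}

\begin{proof}
Set $r:=\max\{i-1,1\}$, and assume first that $m\leq-r-1$. Apply section \ref{cones} over $\bar K$ with $s:=-m-r-1$, and let $x_j$ be the image of $W_j$ in $\Hilb^p$. If $i\geq2$, the set in the statement pulls back to the set $U$ of Notation \ref{constants}. The same is true for $i=1$, because then $r=1$ and $m<0$, so that $h^1_x(m)=h^2_x(m)+p(m)$ on all of $\Hilb^p$. The sets $V_j$ of Proposition \ref{rigidity} are stable under $\Aut(\bar K/K)$ by their definition. So they descend to disjoint open and closed sets, which separate the points $x_j$.

Now let $m>-r-1$, and set $e:=m+r+1$. Take $p$ and $x_0,\dots,x_\nu$ as just constructed for the degree $m-e=-r-1$. Let $\PP$ be the projective space of forms of degree $e$. Consider the morphism
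$$\PP\times\Hilb^p\ra\Hilb^{p'},\quad(G,\sI)\mapsto G\,\sI\cong\sI(-e),$$
where $p'(t):=\binom{t+n}{n}-q(t-e)$. Every nonzero ideal sheaf is uniquely the product of a principal ideal and the ideal of a subscheme of codimension $\geq2$. The degree of the principal factor is determined by the Hilbert polynomial. Since $\deg p\leq n-2$, the morphism is therefore bijective on geometric points. Being proper, it is a homeomorphism. It shifts cohomology tables by $e$. So the images of the points $(X_0^e,x_j)$ have the required properties in degree $m$.
\end{proof}

\begin{corollary}\label{classification}
For a pattern of conditions on the cohomology tables of subschemes of $\PP^n_K$ the following are equivalent:
\begin{enumerate}
\item[(i)] All strata of the pattern are connected.
\item[(ii)] The number of connected components of its strata is bounded.
\item[(iii)] Either $n\leq2$, or the pattern imposes neither an upper bound nor an equality at any pair $(i,m)$ with $1\leq i\leq n-1$.
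\end{enumerate}
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii): Let $n\geq3$, and suppose that the pattern imposes an upper bound or an equality at a pair $(i,m)$ with $1\leq i\leq n-1$. For any $\nu$ take $x_0,\dots,x_\nu$ from Theorem \ref{disconnected}, and let all numbers in the conditions be the entries of their common table. The resulting stratum contains these points and lies in the open set of that theorem. So it has more than $\nu$ connected components.

(iii)$\Rightarrow$(i): If $\sI\neq0$ has a principal factor of degree $e$ as in the previous proof, then $h^n(\sI(d))=h^n(\sO_{\PP^n}(d-e))$. So $h^n_x$ is constant on $\Hilb^p$, and a condition on it holds everywhere or nowhere. If $n=2$, then $h^1_x=h^0_x+h^2_x-q$, so bounds on $h^1_x$ are bounds on $h^0_x$. Hence every nonempty stratum has the form $H(f,g)$ with $g_i=\infty$ for all $i\geq1$, and Theorem \ref{connected}~b) applies.
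\end{proof}

\end{document}
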